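\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Dd}{\mathscr{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hI}{\hat{I}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\ba}{\mathbf{a}}
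\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}

\title{Jordan blocks and $(q,t)$-characters of simple modules over quantum loop algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $(q,t)$-character of a simple finite-dimensional module over an untwisted quantum loop algebra of classical type counts the Jordan blocks of a generic element of the loop Cartan subalgebra. A block of size $s$ with $\ell$-weight $m$ contributes $(t^{s-1}+t^{s-3}+\dots+t^{1-s})m$. For simple modules in these types, this solves the problem, going back to Nakajima, of reading the $t$-analog of the $q$-character from the module itself. The essential new cases are types $\mathrm B$ and $\mathrm C$, where it also follows that the coefficients of simple $(q,t)$-characters are characters of $\mathfrak{sl}_2$-modules. Following the freezing method of Fujita and Qin \cite{FQ}, we pass to a core subcategory of much higher rank. There we identify the relevant $\ell$-weight spaces with idempotent truncations of simple modules over a quiver Hecke algebra and apply the hard Lefschetz theorem.
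\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\fg$ be a finite-dimensional simple Lie algebra and $U_q(\mathcal L\fg)$ its quantum loop algebra, with $q$ generic. A finite-dimensional module is the direct sum of its $\ell$-weight spaces, the generalized eigenspaces of the commutative loop Cartan subalgebra. Their dimensions are recorded by the $q$-character $\chi_q$ of Frenkel and Re\-she\-ti\-khin \cite{FR}. The loop Cartan subalgebra usually does not act semisimply, and the $q$-character forgets the nilpotent part of its action.

Every simple module $L$ also has a $(q,t)$-character $\chi_{q,t}(L)$. It was constructed from quiver varieties by Nakajima \cite{Nak04} in simply-laced types (see also \cite{VV03}), and algebraically by Hernandez \cite{Her04} in all types. Its coefficients are non-negative \cite{Nak04,FHOO2}. The equality $\chi_{q,t}(L)|_{t=1}=\chi_q(L)$ was proved in \cite{Nak04} for types $\mathrm{ADE}$, in \cite{FHOO1} for type $\mathrm B$, and in \cite{FQ} for type $\mathrm C$. In these types, therefore, the dimension of each $\ell$-weight space of $L$ comes with a distinguished $t$-analog. However, this polynomial is the output of a Kazhdan--Lusztig type algorithm, which does not say what it measures in $L$.

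The problem of defining the $t$-analog in terms of the module was raised by Nakajima \cite{Nak00}. For standard modules of simply-laced type, he conjectured that it is governed by the Jordan structure of the loop Cartan action. Formulas of this kind were established by Young and Zegers \cite{YZ} for $\mathfrak{sl}_2$, and then by Zegers \cite{Zeg} for standard modules of simply-laced type, using quiver varieties. To our knowledge, no such formula has been proved in a non-simply-laced type, where this geometry is not available.

Two other approaches to the meaning of $t$ have appeared recently. The monoidal Jantzen filtrations of Fujita and Hernandez \cite{FH} concern composition multiplicities in tensor products, rather than $\ell$-weight spaces. The preprint \cite{Sh} constructs $t$-analogs of $q$-characters through shuffle algebras and conjectures that they agree with $\chi_{q,t}$. We do not address the conjectures of these two papers.

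\subsection{Main result}
Let $\fg$ be of type $\mathrm A$, $\mathrm B$, $\mathrm C$ or $\mathrm D$, let $L$ be a simple module in the usual skeletal subcategory, and let $h$ be a generic linear combination of the loop Cartan generators. We prove in Theorem \ref{thm:main} that
\begin{equation}\label{eq:main}
\chi_{q,t}(L)=\sum_{B}\,[\dim B]_t\; m_B,\qquad [s]_t:=\frac{t^s-t^{-s}}{t-t^{-1}},
\end{equation}
where $B$ runs over the Jordan blocks of $h$ on $L$ and $m_B$ is the $\ell$-weight of $B$. Thus the $(q,t)$-character can be read from a single operator. Conversely, Hernandez's algorithm computes the Jordan normal form of that operator. In simply-laced types one could also approach \eqref{eq:main} through quiver varieties, in the spirit of \cite{Zeg}. We include types $\mathrm A$ and $\mathrm D$ because they need no extra work.

Our strategy comes from \cite{FQ}. There, $L$ is realized as the leading Levi constituent of a simple module $\tilde L$ of much higher rank which lies in a core subcategory, and the freezing operator carries $\chi_{q,t}(\tilde L)$ to $\chi_{q,t}(L)$. The proof of \eqref{eq:main} has three steps.
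\begin{enumerate}
\item Freezing preserves the nilpotent action on $\ell$-weight spaces. Moreover, in high rank, \emph{every} $\ell$-weight of $L$ comes from an $\ell$-weight of $\tilde L$ that survives truncation.
\item The module $\tilde L$ corresponds to a simple module $\sL$ over a quiver Hecke algebra $R$. We identify these $\ell$-weight spaces of $\tilde L$ with spaces $e\sL$, for suitable idempotents $e$, in such a way that the loop Cartan subalgebra acts through an explicit subalgebra of $eRe$.
\item The graded space $e\sL$ satisfies the hard Lefschetz theorem, and its graded dimension is the corresponding coefficient of $\chi_{q,t}(\tilde L)$.
\end{enumerate}
Most of the work is in step (2), where we freeze one node at a time and keep track of the constituents below the leading one. Its model is type $\mathrm A$, where Schur--Weyl duality \cite{CP} relates Gelfand--Tsetlin operators to Jucys--Murphy elements. The homomorphism used in step (3) is a variant of the Feigin homomorphism.

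The argument needs Dynkin diagrams that can be extended indefinitely, so it does not cover the exceptional types. We make no claim about reducible standard modules.

\subsection{Organization}
In \S\ref{Sec:pre} we collect the known results that we use and state the main theorem. In \S\ref{Sec:frz} we reduce it, by freezing, to a statement about one core subcategory (Proposition \ref{prop:core}). That statement is proved in \S\ref{Sec:core}.

\section{Simple $(q,t)$-characters and Jordan blocks}\label{Sec:pre}

This section contains background material, followed in \S\ref{Ssec:statement} by the main theorem.

\subsection{Notation}
The ground field $\Bbbk$ is the algebraic closure of $\mathbb Q(q)$. Let $\fg$ be of classical type and rank $n$, with nodes $I=\{1,\dots,n\}$ numbered as in Bourbaki, minimal symmetrizer $(d_i)$ and fundamental weights $\varpi_i$. The algebra $U=U_q(\mathcal L\fg)$ has Drinfeld generators $k_i^{\pm1}$, $h_{i,r}$ $(r\ne0)$ and $x^\pm_{i,r}$. Let $\cH$ be the subalgebra generated by the $k_i^{\pm1}$ and $h_{i,r}$, and let $\fa\subset\cH$ be the linear span of the $h_{i,r}$.

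Write $U_\zeta$ for the component of $U$ of classical weight $\zeta$. We use the Drinfeld--Jimbo coproduct, with the tensor factors ordered so that
\begin{equation}\label{eq:coprod}
\Delta(h_{i,r})\in h_{i,r}\otimes1+1\otimes h_{i,r}+\sum_{\zeta>0}U_{-\zeta}\otimes U_\zeta ,
\end{equation}
see \cite{Dam}. Up to factors $k_i^{\pm1}$, we have $\Delta(x^\pm_{i,0})=x^\pm_{i,0}\otimes1+1\otimes x^\pm_{i,0}$. We shall use repeatedly that $x^+_{i,r}$ is a multiple of an iterated commutator of $x^+_{i,0}$ with $h_{i,1}$ or $h_{i,-1}$.

\subsection{The $q$ and $(q,t)$-characters}\label{Ssec:chars}
We write $Y_{i,p}=Y_{i,q^p}$ and $A_{i,p}=A_{i,q^p}$ for the variables and the simple $\ell$-roots of \cite{FR}. Fix integers $\epsilon_i$ with $\epsilon_i\equiv\epsilon_j+\min(d_i,d_j) \pmod 2$ for adjacent $i,j$, and put $\hI=\{(i,p)\mid p\equiv\epsilon_i \pmod 2\}$. All monomials below are Laurent monomials in the $Y_{i,p}$ with $(i,p)\in\hI$. The simple modules $L(m)$, with $m$ dominant, generate the skeletal subcategory $\Cc_\Z$ of \cite{HL10}. Every simple module of type $\mathbf 1$ is a tensor product of spectral shifts of such modules.

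The $\ell$-weight space of $M$ attached to a monomial $m'$ is denoted by $M_{m'}$. We rescale $h_{i,r}$ so that its eigenvalue on $M_{m'}$ is $\sum_p a_{i,p}q^{pr}$ when $m'=\prod Y_{i,p}^{a_{i,p}}$. If $L(m)_{m'}\neq0$, then $m'\le m$, which means that $m'/m$ is a product of elements $A_{i,p}^{-1}$ \cite{FM}.

A tensor product of fundamental modules $L(Y_{i,p})$ with weakly decreasing $p$ is called standard. It has a simple head, whose highest monomial is the product of the $Y_{i,p}$. The product in the opposite order has this module as its simple socle \cite{Ch,Kas}.

We normalize $(q,t)$-characters as in \cite{FQ} and expand them in bar-invariant monomials:
\[\chi_{q,t}(L(m))=\sum_{m'\le m}c_{m,m'}(t)\,m',\qquad c_{m,m'}(t)=c_{m,m'}(t^{-1}).\]
We have $c_{m,m'}(t)\in\Z_{\ge0}[t^{\pm1}]$ by \cite{Nak04,FHOO2}, and $c_{m,m'}(1)=\dim L(m)_{m'}$ by \cite{Nak04,FHOO1,FQ}. The symbol $\doteq$ denotes equality up to a power of $t^{1/2}$.

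\subsection{Core subcategories}
Let $\cQ=(\Delta,\sigma,\xi)$ be a Q-datum for $\fg$ in the sense of \cite{FO}. Here $\Delta$ is a simply-laced Dynkin diagram with simple roots $\alpha_j$, the orbits of its automorphism $\sigma$ are identified with $I$, and $\xi$ is a height function. Each $(i,p)\in\hI$ carries a \emph{letter}, which is a node of $\Delta$ in the orbit $i$. There is an arrow $(i,p)\to(j,p+\min(d_i,d_j))$ whenever the two letters are adjacent.

The height function determines subsets $\hI_\cQ\subset\hI_{\le\xi}\subset\hI$. A total order on $\hI_\cQ$ is \emph{compatible} if the target of each arrow precedes its source. Reading the letters in such an order gives a reduced word for the longest element of the Weyl group of $\Delta$. This yields a bijection from $\hI_\cQ$ to the set of positive roots of $\Delta$, independent of the order chosen. We write $Y_\beta$ for the variable attached to a root $\beta$.

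Let $R(\beta)$ be the quiver Hecke algebra of $\Delta$ of weight $\beta$ \cite{KL,Rou}, with its idempotents $e(\nu)$ and its generators $x_k$ of degree $2$. Unless stated otherwise, its modules are finite-dimensional and the $x_k$ act nilpotently. A \emph{word} of $\sM$ is a sequence $\nu$ with $e(\nu)\sM\ne0$. We denote the convolution product by $\circ$ and its right adjoint by $\Res$.

\begin{thm}\label{thm:known}
The following statements hold.
\begin{enumerate}
\item \textup{(\cite{KKK1,KKK2,KO,Naoi})} Put $V_j=L(Y_{\alpha_j})$. The space
\[\hat V^{\otimes\beta}=\bigoplus_{\alpha_{\nu_1}+\dots+\alpha_{\nu_d}=\beta}(V_{\nu_1}\otimes\dots\otimes V_{\nu_d})[\![x_1,\dots,x_d]\!],\]
in which the spectral parameter of the $k$-th factor is multiplied by $1+x_k$, is a $(U,R(\beta))$-bimodule. The functors $F=\hat V^{\otimes\beta}\otimes_{R(\beta)}-$ form a monoidal equivalence onto the Serre subcategory $\Cc_\cQ$ generated by the $L(m)$ with $m$ supported on $\hI_\cQ$.
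\item \textup{(\cite[\S\S8--9]{FHOO1})} Let $\sL(m)$ be a graded simple module with $F(\sL(m))\simeq L(m)$. The Grothendieck ring of graded modules, with scalars extended to $\Z[t^{\pm1/2}]$ and $t$ acting by a grading shift, is isomorphic to the quantum Grothendieck ring of $\Cc_\cQ$. Under this isomorphism, $[\sL(m)]\doteq\chi_{q,t}(L(m))$.
\item \textup{(\cite{FHOO1}, \cite[\S\S2, 4]{BKM})} For any compatible order, the modules $\sL(\beta):=\sL(Y_\beta)$ are the cuspidal modules, and $\sL(m)$ is the head of the ordered product of the $\sL(\beta)$ over the factors $Y_\beta$ of $m$. If $\beta=\beta'+\beta''$ is a sum of two positive roots and $\beta'$ immediately precedes $\beta$, then $(\beta',\beta'')$ is a minimal pair. In that case the composition factors of $\sL(\beta'')\circ\sL(\beta')$ are $\sL(\beta)$ and $\sL(Y_{\beta'}Y_{\beta''})$, each occurring once.
\end{enumerate}
\end{thm}

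We also need the truncation $y\mapsto y_{\le\xi}$, which discards the monomials involving a variable outside $\hI_{\le\xi}$.

\begin{prop}[\cite{HL15}, {\cite[\S\S5, 8]{FHOO1}}]\label{prop:trunc}
The elements $\chi_{q,t}(L(m))$ with $m$ supported on $\hI_{\le\xi}$ span a subalgebra of the quantum torus. On this subalgebra, truncation is an injective algebra homomorphism, and the same holds for $q$-characters. For $(i,p)\in\hI_\cQ$, let $X_{i,p}$ be the product of those variables $Y_{i,p+2d_is}$, $s\ge0$, which are indexed by $\hI_{\le\xi}$. Then $\chi_{q,t}(L(X_{i,p}))_{\le\xi}=X_{i,p}$.
\end{prop}

\subsection{The main theorem}\label{Ssec:statement}
For $h\in\fa$, let $N_h$ denote the nilpotent part of its action on a given $\ell$-weight space. It depends linearly on $h$.

\begin{defn}
A pair $(m,m')$, with $m$ dominant, is a \emph{Lefschetz pair} if $L(m)_{m'}$ has a decreasing filtration $(W^j)_{j\in\Z}$ with the following properties:
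\begin{itemize}
\item[(L1)] $\sum_j(\dim\gr^j_W)\,t^j=c_{m,m'}(t)$;
\item[(L2)] $N_hW^j\subset W^{j+2}$ for all $h\in\fa$ and all $j$;
\item[(L3)] for some $h\in\fa$, the maps $N_h^j\colon\gr_W^{-j}\to\gr_W^j$ are bijective for all $j\ge0$.
\end{itemize}
\end{defn}

Conditions (L2) and (L3) say that $W$ is the monodromy filtration of $N_h$ \cite[(1.6.1)]{Del}. In particular, $W$ is unique.

\begin{thm}\label{thm:main}
Let $\fg$ be of classical type. Then every pair $(m,m')$ with $m$ dominant is a Lefschetz pair. Consequently, for each simple module $L$ in $\Cc_\Z$, the equality \eqref{eq:main} holds for all $h$ in a dense open subset of the image of $\fa$ in $\End_\Bbbk(L)$.
\end{thm}

The second assertion follows from the first. Indeed, the bijectivity in (L3) is an open condition on $h$, and so is the condition that $h$ separates the finitely many $\ell$-weights of $L$. The monodromy filtration of a Jordan block of size $s$ has Poincar\'e polynomial $[s]_t$, so (L1) gives \eqref{eq:main}. The first assertion is proved in \S\ref{Ssec:proof}. It has the following immediate consequence.

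\begin{cor}
Each coefficient $c_{m,m'}(t)$ is a sum of $t$-integers $[s]_t$. Hence its even part and its odd part are both unimodal. If $L(m)_{m'}\neq0$, the Loewy length of $L(m)_{m'}$ as an $\cH$-module is $1+\deg_t c_{m,m'}(t)$.
\end{cor}

\begin{eg}
In type $\mathrm C_2$, the module $L(Y_{1,0}^3)$ is the tensor cube of the vector representation. The coefficient of $Y_{1,0}\cdot Y_{2,1}Y_{1,2}^{-1}\cdot Y_{1,4}Y_{2,5}^{-1}$ in its $(q,t)$-character is $[2]_t[3]_t=[4]_t+[2]_t$. On this six-dimensional $\ell$-weight space, a generic $h$ has two Jordan blocks, of sizes $4$ and $2$.
\end{eg}

\section{Freezing $\ell$-weight spaces}\label{Sec:frz}

We first show that freezing preserves Lefschetz pairs. We then choose a core subcategory and deduce Theorem \ref{thm:main} from Proposition \ref{prop:core}, whose proof is postponed to \S\ref{Sec:core}.

\subsection{Freezing Lefschetz pairs}
Let the Dynkin diagram of $\fg$ be a subdiagram of that of $\tilde\fg$, with the same $d_i$ on $I$. We mark the objects attached to $\tilde\fg$ with a tilde. Given a dominant monomial $m$, let $\tilde m$ be obtained by replacing each $Y_{i,p}$ with $\tilde Y_{i,p}$. Given $m'=m\prod A_{i,p}^{-1}$, put $\tilde m'=\tilde m\prod\tilde A_{i,p}^{-1}$.

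\begin{lem}\label{lem:frz}
If $(\tilde m,\tilde m')$ is a Lefschetz pair for $\tilde\fg$, then $(m,m')$ is a Lefschetz pair for $\fg$.
\end{lem}
\begin{proof}
The freezing operator of \cite{FQ} keeps the terms $\tilde m\prod\tilde A_{i,p}^{-1}$ in which all $i$ lie in $I$, and then sets $\tilde Y_{j,p}=1$ for $j\notin I$. By \cite[\S3.4]{FQ}, it sends $\chi_{q,t}(\tilde L(\tilde m))$ to $\chi_{q,t}(L(m))$. Since the $A_{i,p}$ are algebraically independent, we obtain $c_{m,m'}(t)=\tilde c_{\tilde m,\tilde m'}(t)$.

Consider the weight spaces of $\tilde L(\tilde m)$ whose weights differ from the highest one by simple roots indexed by $I$. Their sum is a $U$-module isomorphic to $L(m)$, see \cite[Lemma 5.9]{Her08} and \cite[\S3.3]{FQ}. This identifies $L(m)_{m'}$ with $\tilde L(\tilde m)_{\tilde m'}$.

It remains to compare the two spaces of operators $N_h$. Let $j\notin I$. The commutator $[h_{j,r},x^\pm_{i,s}]$ is a scalar multiple of $x^\pm_{i,r+s}$, and the quantum Cartan matrix of $\fg$ is invertible at $q^r$. Hence there is a linear combination $h'$ of the $h_{i,r}$, $i\in I$, such that $h_{j,r}-h'$ commutes with $U$. This difference acts on the simple module $L(m)$ by a scalar, so $N_{h_{j,r}}=N_{h'}$.
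\end{proof}

\subsection{A core subcategory}\label{Ssec:rows}
Let $\fg$ be of type $\mathrm B_n$, $\mathrm C_n$ or $\mathrm D_n$, with $n\geq 4$. We give each $(i,p)\in\hI$ a \emph{label} $(u,v)\in\Z^2$ with $u\le v$. It is determined by $p=-u-v$ and the following table, and this fixes the parity of $\hI$. The table also defines two integers $\ell$ and $H$.
\[
\begin{array}{c|c|c|c|c|l}
\fg&\Delta&\ell&H&v-u\ \ (i<\ell)&v-u\ \ (i\ge\ell)\\\hline
\mathrm B_n&\mathrm A_{2n-1}&n&2n-1&2(n-i)-1&0\\
\mathrm C_n&\mathrm D_{n+1}&n&n+1&n+1-i&1\\
\mathrm D_n&\mathrm D_n&n-1&n-1&n-1-i&0
\end{array}
\]
We call $u$ the \emph{row}. The vertices with $u=v$ are called \emph{spin} vertices.

We write the simple roots of $\Delta$ as follows:
\[
\begin{array}{lll}
\mathrm B_n:&\ep_1,\ \ep_2,&\ep_u-\ep_{u-2}\quad(3\le u\le H),\\
\mathrm C_n:&\ep_1+\ep_2,&\ep_u-\ep_{u-1}\quad(2\le u\le H),\\
\mathrm D_n:&\ep_1+\ep_0,\ \ep_1-\ep_0,\qquad&\ep_u-\ep_{u-1}\quad(2\le u\le H).
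\end{array}
\]
In types $\mathrm C$ and $\mathrm D$ the $\ep_u$ are orthonormal. In type $\mathrm B$ we have $\ep_{2k-1}=\alpha_n+\dots+\alpha_{n+k-1}$ and $\ep_{2k}=\alpha_{n-k}+\dots+\alpha_{n-1}$. Let $J\subset\Delta$ index the simple roots in the last column. We put $\ep_{u+H}=-\ep_u$ for $u\ge1$.

Take the Q-datum for which $\hI_{\le\xi}$ consists of the rows $u\ge1$. Read by increasing $v$, the letters of the first row are
\begin{itemize}
\item $\alpha_n,\alpha_{n-1},\dots,\alpha_1$ in type $\mathrm B$,
\item $\ep_1+\ep_2,\ \ep_3-\ep_2,\dots,\ep_H-\ep_{H-1}$ in type $\mathrm C$,
\item $\ep_1\pm\ep_0,\ \ep_2-\ep_1,\dots,\ep_H-\ep_{H-1}$ in type $\mathrm D$.
\end{itemize}
The letters of each further row are obtained from those of the previous row by applying $\sigma$. The set $\hI_\cQ$ consists of the rows $1,\dots,H$. Every arrow lowers one of $u,v$ and fixes the other. Hence the row-by-row reading is compatible.

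The product of the simple reflections of the first row, composed with $\sigma$, sends $\ep_u$ to $\ep_{u+1}$ for $u\ge1$, and $\ep_0$ to $-\ep_0$. It follows that the root attached to $(u,v)$ is
\[
\ep_u+\ep_v\ \text{ if }u<v,\qquad \ep_u\ \text{ if $u=v$ in type }\mathrm B,\qquad \ep_u\pm\ep_0\ \text{ if $u=v$ in type }\mathrm D.
\]
Let $\cT$ be the set of vertices with $1\le u\le v\le H$, and let $\cR\subset\cT$ be the subset where $u\ge2$. We record three consequences.
\begin{itemize}
\item[(T1)] The set $\cT$ is an initial segment of a compatible order. The vertices of $\hI_\cQ\setminus\cT$ correspond to the positive roots supported on $J$.
\item[(T2)] For $j\in J$, the module $V_j$ is a vector representation $L(Y_{1,p})$.
\item[(T3)] Write the weights of $\fg$ in the standard coordinates, as $\mu=\sum_k\mu_k\eta_k$. Let $\kappa$ be the linear form with $\kappa(\ep_u)=\frac12$ for $1\le u\le H$ and $\kappa(\ep_0)=0$. It vanishes on $\alpha_j$ for $j\in J$. If $(i,p)\in\cT$ has root $\beta$, then the first coordinate of $\varpi_i$ is $\kappa(\beta)$.
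\end{itemize}

\begin{prop}\label{prop:core}
Let $m$ be a dominant monomial supported on $\cR$, and let $m'$ be a monomial supported on the rows $u\ge2$. Then $(m,m')$ is a Lefschetz pair.
\end{prop}

\subsection{Proof of Theorem \ref{thm:main}}\label{Ssec:proof}
The diagram $\mathrm A_n$ is the subdiagram of short nodes of $\mathrm C_{n+1}$. By Lemma \ref{lem:frz}, we may therefore assume that $\fg$ is of type $\mathrm B_n$, $\mathrm C_n$ or $\mathrm D_n$. We may also assume $m'\le m$, since otherwise both $L(m)_{m'}$ and $c_{m,m'}(t)$ vanish.

Let $\tilde\fg$ be of the same type and of rank $\tilde n>n$, and embed $I$ by $i\mapsto i+\tilde n-n$. The variables occurring in $\tilde m$ and $\tilde m'$ have finitely many labels $(u,v)$, and these labels do not depend on $\tilde n$. A spectral shift only rescales the $h_{i,r}$, so we may assume that all these labels satisfy $u\ge2$. Now take $\tilde n$ so large that they also satisfy $v\le\tilde H$. By Proposition \ref{prop:core}, $(\tilde m,\tilde m')$ is a Lefschetz pair for $\tilde\fg$. By Lemma \ref{lem:frz}, $(m,m')$ is a Lefschetz pair for $\fg$.\qed

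\section{Proof of Proposition \ref{prop:core}}\label{Sec:core}

We keep the notation of \S\ref{Ssec:rows}. For modules $\sA,\sB,\sM$ over quiver Hecke algebras, we write $A,B,M$ for their images under $F$.

\subsection{Hard Lefschetz for quiver Hecke algebras}
Let $\beta=\beta_1+\dots+\beta_s$. For each $b$, let $e_b\in R(\beta_b)$ be a primitive idempotent of degree zero that lies in $e(\nu)R(\beta_b)e(\nu)$ for some $\nu$. Put
\[e=e_1\otimes\dots\otimes e_s\in R(\beta),\qquad \sE=\bigotimes_b e_bR(\beta_b)e_b\subset eR(\beta)e.\]

\begin{lem}\label{lem:HL}
The algebra $\sE$ is concentrated in even degrees $\ge0$, and $\sE_0=\Bbbk e$. There is $N\in\sE_2$ with the following property. For every graded simple $R(\beta)$-module $\sL$, after a shift of its grading, the maps $N^j\colon(e\sL)_{-j}\to(e\sL)_j$ are bijective for all $j\ge0$.
\end{lem}
\begin{proof}
We use the realization of \cite{VV11,Rou}. The algebra $R(\beta)$ is the equivariant Ext algebra of Lusztig's semisimple complex $\mathcal L_\beta$ on the space $E_\beta$ of quiver representations. The $x_k$ are the first Chern classes of the tautological line bundles, up to a common sign, and the embedding of $\bigotimes_bR(\beta_b)$ is induced by convolution. A graded simple module is the multiplicity space of a simple perverse sheaf $\mathcal P$ in $\bigoplus_j{}^p\mathcal H^j(\mathcal L_\beta)$.

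The idempotent $e_b$ cuts out a shift of a simple perverse sheaf $\mathcal P_b$. So $e_bR(\beta_b)e_b$ is non-negatively graded and one-dimensional in degree zero. It is even because $e(\nu)R(\beta_b)e(\nu)$ is: a permutation fixing $\nu$ has an even number of crossings between any two distinct letters.

Up to a shift, $e$ cuts out the convolution of the $\mathcal P_b$, which has the form $\pi_*\tilde{\mathcal P}$. Here $\pi$ is the projective morphism to $E_\beta$ from the variety of representations with a stable flag $0=V^0\subset\dots\subset V^s$ of type $(\beta_1,\dots,\beta_s)$, and $\tilde{\mathcal P}$ is a simple perverse sheaf of geometric origin. Let $c_b$ be the sum of the generators $x_k$ of $R(\beta_b)$, a central element of that algebra. Put $N=\sum_b(b-s-1)\,c_be\in\sE_2$. Up to sign, $N$ acts as the first Chern class of
\[\bigotimes_b\det(V^b/V^{b-1})^{\otimes(b-s-1)}=\bigotimes_b\det(V^b)^{-1},\]
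which is $\pi$-ample. The assertion is the $\mathcal P$-isotypic part of the relative hard Lefschetz theorem \cite[6.2.10]{BBD}.
\end{proof}

\subsection{Two families of weight spaces}
Let $\Dd$ be the category of modules whose composition factors are of the form $\sL(m)$ with $m$ supported on $\cT$.

\begin{lem}\label{lem:D}
A module belongs to $\Dd$ if and only if none of its words ends with a letter of $J$. In particular, $\Dd$ is closed under convolution, and the last factor of a restriction of a module in $\Dd$ belongs to $\Dd$.
\end{lem}
\begin{proof}
It suffices to treat simple modules. If $m$ is not supported on $\cT$, then (T1) and Theorem \ref{thm:known}(3) show that $\sL(m)$ is a quotient of a product whose last factor is a root module supported on $J$. So $\sL(m)$ has a word ending in $J$.

For the converse we count. The simple modules without such a word form a basis of the annihilator, in the graded dual of $U(\mathfrak n)$, of the one-sided ideal generated by the Chevalley generators indexed by $J$. Here $\mathfrak n$ is the maximal nilpotent subalgebra attached to $\Delta$. By the PBW theorem and (T1), the dimension of this annihilator in each weight is the number of monomials supported on $\cT$.
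\end{proof}

For $1\le k\le\ell$, let $I_k\subset I$ consist of the nodes whose simple roots are orthogonal to $\eta_1,\dots,\eta_k$. Note that $I_\ell=\emptyset$. Let $\sM\in\Dd$ have weight $\beta$. By (T3), all weights $\mu$ of $M$ satisfy $|\mu_k|\le\kappa(\beta)$ for every $k$. Put
\[M^{[k]}=\bigoplus_{\mu_1=\dots=\mu_k=\kappa(\beta)}M_\mu .\]
This is the module-level form of freezing the first $k$ nodes.

If $\zeta$ is a sum of positive roots, then $\zeta_1+\dots+\zeta_j\ge0$ for all $j\le\ell$. Together with the bound on the weights, this gives the following facts.
\begin{itemize}
\item[(F1)] For $\zeta>0$, we have $U_\zeta M^{[k]}=0$ unless $\zeta$ is supported on $I_k$.
\item[(F2)] For $i<k$, the elements $x_{i,r}^\pm$, and hence the $h_{i,r}$, act by zero on $M^{[k]}$.
\item[(F3)] Call a dominant monomial \emph{basic} if it is supported on $\cT$ and involves only nodes $i\ge\ell$. For $\sL(m)\in\Dd$, the space $L(m)^{[\ell]}$ is the highest weight line if $m$ is basic, and is zero otherwise.
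\end{itemize}

Next, let $\gamma=\sum_{j\in J}\gamma_j\alpha_j$ have height $d$, with all $\gamma_j\geq 0$, and put $m_\gamma=\prod_jY_{\alpha_j}^{\gamma_j}$. Let $\sA$ be an $R(\gamma)$-module. By (T2), all weights of $A$ satisfy $\sum_k|\mu_k|\le d$. For $2\le k\le\ell$, let $A^{(k)}$ be the weight space of weight $-d\eta_k$.

\begin{lem}\label{lem:ext}
There is a natural isomorphism $A_{d\eta_1}\simeq A^{(k)}$ under which $h_{i,r}$ on $A^{(k)}$ corresponds to $c^k_{i,r}h_{1,r}$. The constants $c^k_{i,r}$ do not depend on $\sA$. They vanish for $i<k-1$ and for $i\in I_k$, while $c^k_{k-1,r}\ne0$. The only simple $R(\gamma)$-module with $A^{(k)}\ne0$ is $\sL(m_\gamma)$, and for this module $\dim A^{(k)}=1$.
\end{lem}
\begin{proof}
On the line of weight $-\eta_k$ in the vector representation with spectral parameter $a$, the element $h_{i,r}$ acts by $c^k_{i,r}a^r$. The stated properties of the constants are visible from the $q$-character of the vector representation \cite{FR}.

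In each summand of $\hat V^{\otimes\gamma}$, the weight spaces of weights $d\eta_1$ and $-d\eta_k$ are free of rank one over $\Bbbk[\![x_1,\dots,x_d]\!]$. Let $a_1,\dots,a_d$ be the deformed spectral parameters. By \eqref{eq:coprod}, the element $h_{i,r}$ acts on these two spaces by $\delta_{i,1}\sum_sa_s^r$ and $c^k_{i,r}\sum_sa_s^r$ respectively. A Lusztig braid operator of $U_q(\fg)$ maps the first space onto the second. It preserves the summands and commutes with $R(\gamma)$, so it induces the required isomorphism. Finally, $m_\gamma$ is the only $\ell$-weight of the highest possible weight $d\eta_1$, which gives the last assertion.
\end{proof}

Thus $A^{(k)}$ has a single $\ell$-weight, which we denote by $z_k(\gamma)$. It is multiplicative in $\gamma$.

\subsection{Freezing one node}
We write $F\boxtimes F$ for the functor which applies $F$ in each of two variables. Let $\sM\in\Dd$ have weight $\beta$, and let $\gamma$ be as above. Put
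\[\mathbb M=(F\boxtimes F)(\Res_{\gamma,\beta-\gamma}\sM),\]
a module over $U\otimes U$. Since $F$ is monoidal, the counit of the adjunction gives a map $\pi\colon\mathbb M\to M$, which is linear for the diagonal action of $U$. For $2\le k\le\ell$, let $\mathbb N\subset\mathbb M$ be obtained by taking $(-)^{(k)}$ in the first variable and $(-)^{[k]}$ in the second. As $\kappa(\gamma)=0$, we have $\pi(\mathbb N)\subset M^{[k-1]}$.

\begin{prop}\label{prop:branch}
The diagonal action of $h_{i,r}$ on $\mathbb N$ is given by $h_{i,r}\otimes1+1\otimes h_{i,r}$, and the restriction of $\pi$ to $\mathbb N$ is injective.
\end{prop}
\begin{proof}
Consider a term $U_{-\zeta}\otimes U_\zeta$ in \eqref{eq:coprod}. By (F1), it kills $\mathbb N$ unless $\zeta$ is supported on $I_k$. In that case it kills $\mathbb N$ as well, because $-d\eta_k-\zeta$ is not a weight of the first factor. This proves the first assertion.

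We claim that $\ker\pi$ contains no non-zero $(U\otimes U)$-submodule. By Theorem \ref{thm:known}(1), applied in each variable, a simple submodule of $\mathbb M$ comes from an injection $\sA\boxtimes\sB\to\Res\sM$. The restriction of $\pi$ to this submodule is the image under $F$ of the adjoint map $\sA\circ\sB\to\sM$, which is non-zero. This proves the claim.

Suppose that $K=\mathbb N\cap\ker\pi$ is non-zero. For $i\in I_k$, the elements $x^+_{i,0}$ and $h_{i,r}$ act on $\mathbb N$ through the second factor alone. Hence so do all the $x^+_{i,r}$. Let $K'\ne0$ be their joint kernel in $K$. By (F1), $K'$ is killed by $1\otimes x^+_{i,r}$ for all $i\in I$.

The space $K'$ is stable under the diagonal action of $\cH$. By (F2), the element $h_{k-1,r}$ acts as $h_{k-1,r}\otimes1$. By Lemma \ref{lem:ext}, each $h_{i,r}\otimes1$ acts as a multiple of it. Therefore $K'$ is also stable under $1\otimes\cH$. Choose a joint eigenvector $y\in K'$ of $1\otimes\cH$, and put
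\[y'=(x^-_{1,0})^d\cdots(x^-_{k-1,0})^d\,y\in\ker\pi .\]
By (F2), these operators act through the first factor. Thus $y'$ is non-zero and has weight $-d\eta_1$ in the first factor, the lowest possible one.

Let $S\subset\mathbb M$ consist of the vectors which are killed by all $1\otimes x^+_{i,r}$ and on which $1\otimes\cH$ acts by the same character as on $y$. It is stable under $U\otimes1$ and contains $y'$. By \eqref{eq:coprod}, the diagonal action of $h_{i,r}$ on $S$ differs from $h_{i,r}\otimes1$ by a scalar. The diagonal actions of $k_i$ and $x^+_{i,0}$ on $S$ are non-zero multiples of $k_i\otimes1$ and $x^+_{i,0}\otimes1$. It follows that $S\cap\ker\pi$ is stable under $\cH\otimes1$ and under all $x^+_{i,r}\otimes1$. Since $y'$ is killed by all $x^-_{i,r}\otimes1$, the triangular decomposition gives $(U\otimes1)y'\subset\ker\pi$.

For a Hopf algebra with bijective antipode, we have $U\otimes U=\Delta(U)(U\otimes1)$. Hence $(U\otimes U)y'\subset\ker\pi$, which contradicts the claim.
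\end{proof}

\subsection{The action of the loop Cartan subalgebra}
An \emph{index} is a tuple $\ba=(\gamma_2,\dots,\gamma_\ell,m_0)$, where each $\gamma_k$ is a sum of simple roots indexed by $J$ and $m_0$ is a basic monomial. Indices form a monoid under the componentwise operations. Put
\[m(\ba)=z_2(\gamma_2)\cdots z_\ell(\gamma_\ell)\,m_0 .\]
The map $\ba\mapsto m(\ba)$ is an injective homomorphism. Indeed, the variables at the node $1$ determine $\gamma_2$, those at the node $2$ then determine $\gamma_3$, and so on.

Let $e_\ba$ and $\sE_\ba$ be the idempotent and the algebra of Lemma \ref{lem:HL}, formed from primitive idempotents attached to the simple modules $\sL(m_{\gamma_2}),\dots,\sL(m_{\gamma_\ell}),\sL(m_0)$, in this order.

\begin{prop}\label{prop:embed}
For $\sM\in\Dd$, there is a linear injection $e_\ba\sM\to M_{m(\ba)}$ whose image is stable under $\cH$. The algebras $\cH$ and $\sE_\ba$ have the same image in $\End_\Bbbk(e_\ba\sM)$.
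\end{prop}
\begin{proof}
We may assume that $\sM$ has weight $\gamma_2+\dots+\gamma_\ell+\beta_0$, where $\beta_0$ is the weight of $\sL(m_0)$. Let $\mathsf X$ be the corresponding iterated restriction of $\sM$. Consider the exact functors
\[G_k(\sA)=A^{(k)}\quad(2\le k\le\ell),\qquad G_0(\sB)=B_{m_0}\subset B^{[\ell]}\quad(\sB\in\Dd).\]
The map in Proposition \ref{prop:branch} is natural in $\sM$, so by Lemma \ref{lem:D} it can be applied successively for $k=\ell,\dots,2$. We obtain an injection
\[\mathbb X=(G_2\boxtimes\dots\boxtimes G_\ell\boxtimes G_0)(\mathsf X)\longrightarrow M_{m(\ba)},\]
under which $h_{i,r}$ acts as the sum of its actions on the factors.

By Lemma \ref{lem:ext} and (F2), the $h_{1,r}$ act only on the factor $G_2$, and they generate the action of $\cH$ on that factor. The $h_{2,r}$ act only on $G_2$ and $G_3$, and they generate the action on $G_3$. Continuing in this way, we see that $\cH$ and $\cH^{\otimes\ell}$ have the same image in $\End_\Bbbk(\mathbb X)$. It therefore suffices to study one factor at a time.

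Let $G$ be one of the above functors, $e$ its primitive idempotent, and $\bar R$ the image in $\End_\Bbbk(\mathsf X)$ of its quiver Hecke algebra. Every $\bar R$-module lies in the domain of $G$. Since $G$ is exact, we have $G\simeq G(\bar R)\otimes_{\bar R}-$, and $G(\bar R)$ is a projective right module. By Lemma \ref{lem:ext} and (F3), the values of $G$ on simple modules force $G(\bar R)\simeq e\bar R$. Hence $\mathbb X\simeq e_\ba\sM$. The algebra $\cH$ acts on $G$ by natural endomorphisms, that is, through $e\bar Re$.

Conversely, let $\theta\in e\bar Re$. By Lemma \ref{lem:ext} and (F1), we may assume that $G(\bar R)\subset F(\bar R)$ is killed by all $x^+_{i,r}$ and lies in a single weight space. Let $w\in G(\bar R)$ correspond to $e$. By Theorem \ref{thm:known}(1), we have $Uw=F(\sB)$ for a left ideal $\sB\subset\bar R$. Naturality gives $\theta w\in G(\sB)$. The weight space of $Uw$ containing $w$ is $\cH w$, so $\theta w=hw$ for some $h\in\cH$. As $w$ generates the right module $G(\bar R)$, we conclude that $\theta$ and $h$ define the same endomorphism of $G$.
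\end{proof}

Next we show that highest monomials are reached by this construction.

\begin{lem}\label{lem:top}
For $(i,p)\in\cR$ with root $\beta$, there is an index $\ba$ with $m(\ba)=Y_{i,p}$ and $e_\ba\sL(\beta)\ne0$.
\end{lem}
\begin{proof}
By descending induction on $i$, we find $\ba$ such that $e_\ba\sL(\beta)\ne0$, the weight of $m(\ba)$ is $\varpi_i$, and $\gamma_k=0$ for $k\le i$. Proposition \ref{prop:embed} then gives $m(\ba)=Y_{i,p}$. For $i\ge\ell$, take $\ba=(0,\dots,0,Y_{i,p})$.

Let $i<\ell$, and let $\beta'$ immediately precede $\beta$ in the row-by-row reading. The list of roots in \S\ref{Ssec:rows} shows that $\beta''=\beta-\beta'$ is a positive root whose vertex has a smaller spectral parameter than that of $\beta'$. So $\sL(\beta'')\circ\sL(\beta')$ has simple socle $\sL(Y_{\beta'}Y_{\beta''})$. By Theorem \ref{thm:known}(3), there is a surjection
\begin{equation}\label{eq:Dorey}
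\sL(\beta'')\circ\sL(\beta')\longrightarrow\sL(\beta).
\end{equation}

Suppose that $\beta'$ is not spin. Then it lies at the node $i+1$ of the same row, and $\beta''=\alpha_j$ for some $j\in J$. By adjunction, $\sL(\alpha_j)\boxtimes\sL(\beta')$ embeds in $\Res\sL(\beta)$. Take the index already found for $\beta'$ and set $\gamma_{i+1}=\alpha_j$. The resulting weight is $\varpi_{i+1}-\eta_{i+1}=\varpi_i$, as required.

Suppose that $\beta'$ is spin. Then $i=\ell-1$ and $\beta=\ep_u+\ep_{u+1}$, and $\beta''$ is a spin root of the row $u+1$. Since $u\ge2$, the root $\beta''$ is not simple. Each word of $\sL(\beta'')$ has exactly one letter outside $J$, and by Lemma \ref{lem:D} this is its last letter. Hence there is a surjection $\sL(\alpha_j)\circ\sL(\beta''')\to\sL(\beta'')$ with $j\in J$ and $\beta'''$ a spin root. In type $\mathrm B$, the root $\beta'''$ lies in the row $u-1$. In type $\mathrm D$, it is the spin root of the row $u$ other than $\beta'$.

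In both cases $\sL(\beta''')\circ\sL(\beta')$ corresponds to a standard module, so it has simple head $\sL(m_0)$ with $m_0=Y_{\beta'''}Y_{\beta'}$. Combining the last surjection with \eqref{eq:Dorey}, we get a non-zero map
\[\sL(\alpha_j)\boxtimes(\sL(\beta''')\circ\sL(\beta'))\longrightarrow\Res\sL(\beta).\]
Therefore $\sL(\alpha_j)\boxtimes\sL(m_0)$ is a composition factor of $\Res\sL(\beta)$. The monomial $m_0$ is basic of weight $\eta_1+\dots+\eta_\ell$, so $\ba=(0,\dots,0,\alpha_j,m_0)$ is as required.
\end{proof}

\subsection{Graded dimensions}
Let $K_t(\Dd)$ be the graded Grothendieck ring of $\Dd$ over $\Z[t^{\pm1/2}]$, and let $\dim_t$ denote the graded dimension.

\begin{lem}\label{lem:Xi}
There is a $\Z[t^{\pm1/2}]$-algebra with a basis $\langle m(\ba)\rangle$ labelled by the indices, such that $\langle m'\rangle\langle m''\rangle\doteq\langle m'm''\rangle$. There is an algebra homomorphism $\Xi$ from $K_t(\Dd)$ to this algebra such that, for each graded $\sM\in\Dd$, the coefficient of $\langle m(\ba)\rangle$ in $\Xi[\sM]$ is $\doteq\dim_te_\ba\sM$.
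\end{lem}
\begin{proof}
By the Mackey theorem \cite[\S\S2.6, 3.1]{KL}, the $\ell$-fold restriction is an algebra homomorphism to a tensor product whose multiplication is twisted by powers of $t$ depending only on weights. Project the first $\ell-1$ factors to the weights supported on $J$. The last factor lies in $K_t(\Dd)$ by Lemma \ref{lem:D}.

The functors $(-)^{(k)}$ and $(-)^{[\ell]}$ are exact and multiplicative on dimensions. So the simple classes killed by each of them span an ideal. The quotient has the basis $\{[\sL(m_\gamma)]\}$, respectively $\{[\sL(m_0)]\mid m_0\text{ basic}\}$. Since the functor has dimension one on these modules, the product of two basis elements in the quotient is a power of $t$ times the expected basis element.

Let $\Xi$ be the composite of the restriction with these quotient maps. Its coefficients are the graded multiplicities of $\sL(m_{\gamma_2})\boxtimes\dots\boxtimes\sL(m_0)$ in the restriction of $\sM$. These are $\doteq\dim_te_\ba\sM$.
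\end{proof}

\begin{prop}\label{prop:dim}
Let $m$ and $m'$ be as in Proposition \ref{prop:core}. If $c_{m,m'}(t)\ne0$, then $m'=m(\ba)$ for an index $\ba$, and $c_{m,m'}(t)\doteq\dim_te_\ba\sL(m)$.
\end{prop}
\begin{proof}
The rows $u\ge2$ form the set $\hI_{\le\xi'}$ for the height function $\xi'$ of another Q-datum. Let $K'\subset K_t(\Dd)$ be the span of the classes $[\sL(m)]$ with $m$ supported on $\cR$. By Theorem \ref{thm:known}(2) and Proposition \ref{prop:trunc}, it is a subalgebra, and the truncated $(q,t)$-character defines an injective homomorphism $\chi'$ on $K'$.

The image of $\chi'$ involves only variables indexed by $\cR$. Indeed, the variables in $A_{i,p+d_i}$ are reached from $(i,p)$ along arrows, and arrows do not increase $v$. By the Frenkel--Mukhin algorithm \cite{FM}, the $q$-character of a fundamental module indexed by $\cT$ therefore involves only variables with $v\le H$. The same then holds for all modules in $\Dd$, and for their simple $(q,t)$-characters by \S\ref{Ssec:chars}.

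Let $\Xi'$ be obtained from $\Xi|_{K'}$ by discarding the monomials that are not supported on the rows $u\ge2$. By Proposition \ref{prop:embed}, for a module $\sM$ we have, coefficient by coefficient,
\begin{equation}\label{eq:ineq}
\Xi[\sM]\big|_{t=1}\le\chi_q(M).
\end{equation}
Truncation of $q$-characters is multiplicative, and their coefficients are non-negative. So a product of monomials taken from two such $q$-characters survives truncation only if both factors do. By \eqref{eq:ineq}, $\Xi'$ is therefore an algebra homomorphism.

Let $m$ be supported on $\cR$. By Lemma \ref{lem:top} and multiplicativity, $\langle m\rangle$ occurs in the image under $\Xi$ of the standard module with highest monomial $m$. The other composition factors of this standard module do not have $m$ as an $\ell$-weight. By \eqref{eq:ineq}, $\langle m\rangle$ occurs in $\Xi[\sL(m)]$.

Apply this to the monomials $X_{i,p}$ with $(i,p)\in\cR$, defined with respect to $\xi'$. They form a basis of the group of monomials supported on $\cR$. Proposition \ref{prop:trunc} and \eqref{eq:ineq} give
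\[\chi'[\sL(X_{i,p})]\doteq X_{i,p},\qquad \Xi'[\sL(X_{i,p})]\doteq\langle X_{i,p}\rangle .\]
For a product $X$ of the $X_{i,p}$, let $\mathsf x(X)\in K'$ be the corresponding product of the classes $[\sL(X_{i,p})]$, in some fixed order. Then $\chi'(\mathsf x(X))\doteq X$ and $\Xi'(\mathsf x(X))\doteq\langle X\rangle$.

Choose $X$ so that $m'X$ is a product of non-negative powers of the $X_{i,p}$ for every monomial $m'$ of $\chi'[\sL(m)]$. Since $\chi'$ is injective, we have
\[[\sL(m)]\,\mathsf x(X)=\sum_{m'}t^{a(m')}c_{m,m'}(t)\,\mathsf x(m'X)\]
in $K'$ for some $a(m')\in\frac12\Z$, the sum being taken over those monomials. Apply $\Xi'$ and compare the coefficients of $\langle m'X\rangle$. Lemma \ref{lem:Xi} gives the assertion.
\end{proof}

\subsection{End of the proof}
Let $m$ and $m'$ be as in Proposition \ref{prop:core}. If $c_{m,m'}(t)=0$, then $L(m)_{m'}=0$ and there is nothing to prove. Otherwise, let $\ba$ be given by Proposition \ref{prop:dim}. Setting $t=1$, we see that the injection of Proposition \ref{prop:embed} is an isomorphism
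\[e_\ba\sL(m)\simeq L(m)_{m'}.\]
Normalize the grading of the left-hand side as in Lemma \ref{lem:HL}, and let $W^j$ be the sum of its components of degree $\ge j$.

Both $\dim_te_\ba\sL(m)$ and $c_{m,m'}(t)$ are invariant under $t\mapsto t^{-1}$, and they agree up to a power of $t^{1/2}$. So they are equal, which is (L1).

By Proposition \ref{prop:embed} and Lemma \ref{lem:HL}, the image of $\cH$ in $\End_\Bbbk(L(m)_{m'})$ is a graded local algebra whose radical lies in degrees $\ge2$. The operators $N_h$ belong to this radical, which gives (L2).

The operators $N_h$ generate this algebra, and a product of two or more of them lies in degrees $\ge4$. Hence every element of degree $2$ is the degree $2$ component of some $N_h$. Applying this to the element $N$ of Lemma \ref{lem:HL}, we obtain (L3). This proves Proposition \ref{prop:core} and completes the proof of Theorem \ref{thm:main}.\qed

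\end{document}
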